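# A Short Proof of the Classification of Singular Bott-Chern Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos Gil and Liţcanu showed that the theories of singular Bott-Chern classes are parametrized by characteristic classes, and that exactly one theory is homogeneous. We give a short proof of both results for arbitrary complex manifolds. The Grassmannian graph construction is replaced by a bound on the order of poles along one smooth divisor, and uniqueness is reduced to a statement about cohomology classes. As an application we recover the arithmetic Riemann-Roch formula for regular closed immersions.

*Mathematics Subject Classification:* 14G40, 32U40.

*Keywords and Phrases:* Bott-Chern classes, closed immersions, deformation to the normal cone, décalage, Arakelov geometry.

## 0 Introduction

An exact complex of hermitian vector bundles has trivial Chern character in cohomology, although its Chern character form is rarely zero. Bott and Chern [BC] found a canonical $\partial\bar\partial$-potential for this form. It can be written as an integral over a projective line. Its class is the only one that commutes with inverse images and vanishes on orthogonally split complexes [BGS1].

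Singular Bott-Chern classes play the same role for complexes that are exact only outside a submanifold. Let $i\colon Y\to X$ be a closed immersion of complex manifolds with normal bundle $N$. Let $F$ be a vector bundle on $Y$ and $E\to i_*F$ a finite resolution by vector bundles. Choose hermitian metrics on all these bundles, and call the resulting data $\overline\xi$. One looks for a current, modulo the images of $\partial$ and $\bar\partial$, such that
$$-2\partial\bar\partial\,T(\overline\xi)=\sum_k(-1)^k\operatorname{ch}(\overline E_k)-i_*\big(\operatorname{Td}^{-1}(\overline N)\operatorname{ch}(\overline F)\big).$$

Bismut, Gillet and Soulé [BGS2], [BGS3] produced a solution with superconnections, and Zha [Zh] produced one by degenerating metrics. Burgos Gil and Liţcanu [BL] then determined all functorial and normalized solutions, which they call *theories*. To a theory $T$ they attach a class $C_T(F,N)$, obtained by evaluating $T$ on the Koszul resolution of the zero section of $\mathbb P(N\oplus\mathbb C)$ and integrating along the fibres. Their main theorem [BL, Theorem 7.1] is the first statement we prove.

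**Claim 1** (theorem 5.3). The map $T\mapsto C_T$ is a bijection from theories of singular Bott-Chern classes to characteristic classes of pairs of vector bundles.

From it we deduce [BL, Theorem 9.3].

**Claim 2** (theorem 6.2). In each positive rank and codimension, exactly one theory is homogeneous.

The proof in [BL] is the only one we know of. Tang [Ta] adapts it to the equivariant case, and [BFL1] builds on its conclusion. We keep two of its features, which go back to [BGS3] and [Zh]: the deformation to the normal cone, and integration against $\log|t|$. The simplifications are the following.

1. In [BL] the resolution is deformed by the Grassmannian graph construction, whose behaviour at infinity is quoted from [BGS3] and [GS2]. Here we allow poles of order $k$ along the exceptional divisor in degree $k$. Locally this turns a Koszul complex into another Koszul complex, so every property we need can be read off directly.
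2. We never compute an unknown theory. We compute only the difference of two theories, which is represented by smooth closed forms. The classification therefore needs no products of singular currents, no formula for exact sequences of resolutions [BL, Proposition 6.13], and no Bott-Chern classes of double complexes.
3. The theory of direct images of Bott-Chern classes in [BL, §3] is replaced by a symmetry argument on a Grassmannian. The integral kernels of [BL, §4] are replaced by ellipticity.

Several of the tools are borrowed. The operation in 1 is the décalage of Berthelot and Ogus [BO, §8]. Applied to the whole fibre at infinity, it is known to give a version of the graph construction [St]. We apply it to one component only. The morphism $\varphi$ of proposition 4.3 is a concrete form of the Bockstein description of décalage [BMS, Proposition 6.12]. Koszul complexes twisted by an exceptional divisor also occur in [BV]. Identities like proposition 2.3 are proved in [BGS3], [Mo] and [BL], and for flag bundles in [DF] and [Fa]. The use of a parametrix in lemma 3.1 is classical (compare [AB]). No result of [BL] is used in our proofs.

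The paper is organized as follows. In §1 we fix notation and recall ordinary Bott-Chern classes. In §2 we integrate the Chern character forms of two Koszul complexes. Section 3 deals with inverse images of currents, and §4 with the deformation of a resolution. The classification is proved in §5 and the homogeneous theory is obtained in §6. Finally, §7 applies the construction to the arithmetic Riemann-Roch formula.

## 1 Deligne cohomology and Bott-Chern classes

This section collects the conventions and the two classical facts that we need.

**Notation 1.1.** As in [BL], Chern forms, integration currents and direct images carry the algebro-geometric powers of $2\pi i$. Let $\mathcal D_D^*(X,q)$ be the Deligne complex of currents of *weight* $q$ ([Bu], [BKK, §5]). Up to these powers, its elements of degree $2q$ are the real $(q,q)$-currents, and those of degree $2q-1$ are the real $(q-1,q-1)$-currents. Between these degrees $\mathrm d_{\mathcal D}=-2\partial\bar\partial$. We put
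$$\widetilde{\mathcal D}(X)=\bigoplus_{q\ge1}\mathcal D_D^{2q-1}(X,q)/\operatorname{Im}\mathrm d_{\mathcal D},\qquad H(X)=\bigoplus_{q\ge1}H^{2q-1}_{\mathcal D^{\rm an}}(X,\mathbb R(q)).$$
Thus $H(X)$ is the kernel of $\mathrm d_{\mathcal D}$ on $\widetilde{\mathcal D}(X)$. It can also be computed with smooth forms. The product $\bullet$ of a current and a smooth form satisfies the Leibniz rule. It is the wedge product when one factor has degree twice its weight.

All complexes of vector bundles are bounded and lie in homological degrees $\ge0$. We write $\operatorname{ch}(\overline E)=\sum(-1)^k\operatorname{ch}(\overline E_k)$. A complex $Z\xrightarrow{\rm id}Z$, placed in two consecutive degrees, is called *elementary*. A hermitian complex is *orthogonally split* if it is an orthogonal sum of elementary complexes, each having the same metric on its two terms.

Let $t=x/y$ be the coordinate of $\mathbb P^1$ and put $\ell=-\log|t|$. The Poincaré-Lelong formula reads $\mathrm d_{\mathcal D}\ell=\delta_\infty-\delta_0$. Hence, if $\omega$ is a smooth $\mathrm d_{\mathcal D}$-closed form on $X\times\mathbb P^1$ and $p$ is the projection to $X$,
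$$\mathrm d_{\mathcal D}\,p_*(\ell\bullet\omega)=\omega|_{X\times\infty}-\omega|_{X\times0}.\tag{1.2}$$
This proves the first fact.

**Lemma 1.3.** *A class in $H(X\times\mathbb P^1)$ has the same restriction to $X\times0$ and to $X\times\infty$.* ∎

**Definition 1.4.** Fix positive integers $r$ and $n$. A *characteristic class* assigns an element $c(F,N)\in H(Y)$ to each pair of holomorphic vector bundles of ranks $r$ and $n$ on a complex manifold $Y$, compatibly with isomorphisms and inverse images.

Two metrics $h,h'$ are the restrictions to $0$ and $\infty$ of the metric $(h+|t|^2h')/(1+|t|^2)$. So, by lemma 1.3, a functorial assignment of classes in $H(Y)$ to pairs of *hermitian* bundles does not depend on the metrics, and is a characteristic class.

The second fact is the existence of Bott-Chern forms. We recall the construction of [BGS1] and [GS1].

**Lemma 1.5.** *To each exact hermitian complex $\overline A$ one can attach a smooth form $\widetilde{\operatorname{ch}}(\overline A)$ with $\mathrm d_{\mathcal D}\widetilde{\operatorname{ch}}(\overline A)=\operatorname{ch}(\overline A)$. It commutes with inverse images, is additive for orthogonal sums, and vanishes if $\overline A$ is orthogonally split.*

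*Proof.* Let $Z_k\subset A_k$ be the kernel of the differential. On $X\times\mathbb P^1$ consider the bundles
$$G_k=\{(v,v')\in A_k\oplus Z_{k-1}\mid x\,dv=y\,v'\}$$
with the induced metrics. At $0$ we have $\overline G_k=\overline A_k$. At $\infty$ we have $\overline G_k=\overline Z_k\oplus\overline Z_{k-1}$, so $\operatorname{ch}(\overline G)$ restricts to zero there. By (1.2), the form $\widetilde{\operatorname{ch}}(\overline A)=-p_*(\ell\operatorname{ch}(\overline G))$ solves the equation. It is functorial and additive by construction. If $\overline A$ is orthogonally split, the involution $t\mapsto1/t$ preserves $\operatorname{ch}(\overline G)$ and changes the sign of $\ell$, so the integral vanishes. ∎

## 2 Direct images of Koszul complexes

The zero section of a completed vector bundle has two natural Koszul resolutions. One appears in the statement of the classification, and the other will come out of our deformation. We show that their Chern character forms have the same integral along the fibres.

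Let $\overline F$ and $\overline N$ be hermitian bundles of ranks $r$ and $n$ on $Y$. Let $\pi\colon P=\mathbb P(N\oplus\mathbb C)\to Y$ be the bundle of lines, $s\colon Y\to P$ the zero section, and $D=\mathbb P(N)$ the divisor at infinity. We consider two bundles $V$ of rank $n$ on $P$, each with a section:

- $Q=\pi^*(N\oplus\mathbb C)/\mathcal O(-1)$, with the class of $(0,1)$;
- $\pi^*N\otimes\mathcal O(1)$, with the section given by the projection $\mathcal O(-1)\to\pi^*N$.

In both cases the section vanishes transversally along $s(Y)$, and the induced metric satisfies $s^*\overline V=\overline N$. Contraction with the section makes $\bigwedge^\bullet V^\vee\otimes\pi^*F$ a resolution of $s_*F$.

**Definition 2.1.** This hermitian resolution is denoted by $K(\overline F,\overline N)$ when $V=Q$, and by $L(\overline F,\overline N)$ when $V=\pi^*N\otimes\mathcal O(1)$.

The matrix identity $\sum(-1)^k\operatorname{tr}\bigwedge^ke^{-M}=\det(1-e^{-M})$ gives
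$$\operatorname{ch}\big({\textstyle\bigwedge^\bullet}\overline V^\vee\big)=c_n(\overline V)\operatorname{Td}^{-1}(\overline V).\tag{2.2}$$

**Proposition 2.3.** *As differential forms on $Y$,*
$$\pi_*\operatorname{ch}(K(\overline F,\overline N))=\pi_*\operatorname{ch}(L(\overline F,\overline N))=\operatorname{Td}^{-1}(\overline N)\operatorname{ch}(\overline F).$$

*Proof.* For either choice of $V$, we must show that
$$\alpha(\overline N)=\pi_*\big(c_n(\overline V)\operatorname{Td}^{-1}(\overline V)\big)-\operatorname{Td}^{-1}(\overline N)$$
is zero. This form commutes with inverse images. It is exact, because $c_n(V)$ is the cohomology class of $s(Y)$.

Suppose first that $\overline N$ is the tautological subbundle on a Grassmannian. Then $\alpha(\overline N)$ is invariant under the unitary group. By averaging, it has an invariant primitive of odd degree. The stabilizer of each point contains an element acting by $-1$ on the tangent space, so this primitive is zero. Hence $\alpha(\overline N)=0$.

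In general, take coordinates $u\in\mathbb C^m$ centred at a point of $Y$, and a normal holomorphic frame of $N$ [De, V.12.10]. In this frame
$$\|v\|_u^2=|v|^2+R(u\otimes v)+O(|u|^3|v|^2)$$
for a hermitian form $R$ on $\mathbb C^m\otimes\mathbb C^n$. The frame makes $P$ a product with fibre $\mathbb P^n$. The metric of $V$ is then a fixed smooth function of the metric of $N$ and of the point of $\mathbb P^n$. Along $u=0$, this metric and its first derivatives do not depend on $R$, and its second derivatives are affine in $R$. Therefore the value of $\alpha(\overline N)$ at $u=0$ is a polynomial $\Phi(R)$, where $\Phi$ depends only on $m$, $n$ and the choice of $V$.

If $R$ is positive definite, write $R=|B(\cdot)|^2$ with $B$ linear. The metric $|v|^2+|B(u\otimes v)|^2$ is the inverse image of the tautological one under the holomorphic map that sends $u$ to the graph of $v\mapsto B(u\otimes v)$. So $\Phi(R)=0$. The positive definite forms are a non-empty open set of hermitian forms, whence $\Phi=0$. ∎

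## 3 Inverse images of currents

The functoriality axiom involves inverse images of classes of currents. Here we justify their definition and give a criterion for computing them.

Let $i\colon Y\to X$ be a closed submanifold of codimension $n$, and let $S$ be its conormal bundle minus the zero section. Denote by $\mathscr E$ the smooth forms on $X$, by $\mathscr D$ the currents, and by $\mathscr D_S$ the currents with wave front set in $S$.

Let $f\colon X'\to X$ be holomorphic and transverse to $Y$, and let $i'\colon Y'=f^{-1}(Y)\to X'$ be the inclusion. By [Hö, Theorem 8.2.4], $f^*$ has a unique extension from $\mathscr E$ to $\mathscr D_S$ that is continuous for the convergence of [Hö, Definition 8.2.2]. It commutes with $\partial$, with $\bar\partial$ and with products by smooth forms. For a smooth form $\beta$ on $Y$ we have $i_*\beta\in\mathscr D_S$ and $f^*i_*\beta=i'_*f^*\beta$, because $\delta_Y$ is locally the inverse image of a Dirac mass under equations of $Y$.

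**Lemma 3.1.** *The inclusions $\mathscr E\subset\mathscr D_S\subset\mathscr D$ induce quasi-isomorphisms of Deligne complexes.*

*Proof.* Choose a hermitian metric on $X$. The elliptic operator $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ has a properly supported pseudodifferential inverse modulo smoothing operators, and pseudodifferential operators do not enlarge wave front sets [Hö, §18.1]. So $\Box$ is an automorphism of the complex $(\mathscr D_S/\mathscr E,\bar\partial)$. It is also homotopic to zero, through $\bar\partial^*$. Hence this complex is acyclic. The same argument applies to $\mathscr D/\mathscr E$.

The inclusions are thus filtered quasi-isomorphisms for the Hodge filtration. This suffices, since the Deligne complex of a Dolbeault complex $A$ is naturally homotopy equivalent to the simple complex of $A_{\mathbb R}(q)\oplus F^qA\to A$ [Bu]. ∎

Consequently, a class $\tau\in\widetilde{\mathcal D}(X)$ with $\mathrm d_{\mathcal D}\tau\in\mathscr D_S$ has a representative in $\mathscr D_S$, unique up to $\mathrm d_{\mathcal D}\mathscr D_S$. Pulling it back defines $f^*\tau$. This is the definition used in [BL]. On $H(X)$ it is the usual inverse image.

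**Definition 3.2.** A current $g$ on $X$ is *tame* if it is smooth outside $Y$ and each point of $Y$ has coordinates $(u,z)$, with $Y=\{z=0\}$, in which all derivatives $\partial_u^\alpha g$ are locally integrable. Here $\partial_u^\alpha$ denotes any derivative, of order $\ge0$, in the real and imaginary parts of $u$.

**Lemma 3.3.** *A tame current $g$ lies in $\mathscr D_S$. If $g'$ is a locally integrable form on $X'$ that equals $f^*g$ outside $Y'$, then $f^*g=g'$.*

*Proof.* We work in one of the given charts, with dual variables $(\mu,\nu)$. For a test function $\phi$, integration by parts bounds the Fourier transform:
$$|\mu|^m\,|\widehat{\phi g}(\mu,\nu)|\le C_m\sum_{|\alpha|=m}\|\partial_u^\alpha(\phi g)\|_{L^1}.$$
So $\widehat{\phi g}$ decreases rapidly on every closed cone that meets $\{\mu=0\}$ only at the origin. As $g$ is smooth outside $Y$, we get $g\in\mathscr D_S$.

Let $\chi(z)$ be a test function equal to $1$ near $0$. Multiplication by $\chi(z/\epsilon)$ commutes with $\partial_u^\alpha$. Hence, if $g$ is replaced by $\chi(z/\epsilon)g$, the right hand side above tends to $0$ with $\epsilon$. It follows that the smooth forms $(1-\chi(z/\epsilon))g$ converge to $g$ in $\mathscr D_S$. Their inverse images $(1-\chi(z\circ f/\epsilon))g'$ converge to $g'$ by dominated convergence. ∎

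## 4 Deformation of resolutions by poles

We now extend a resolution to the deformation to the normal cone. This is the geometric step of the proof.

Let $W$ be the blow-up of $X\times\mathbb P^1$ along $Y\times\infty$, and let $p\colon W\to X$ be the projection. The coordinate $w=1/t$ identifies the exceptional divisor with $P=\mathbb P(N\oplus\mathbb C)$. We have $\mathcal O_W(-P)|_P=\mathcal O(1)$ and $p|_P=i\pi$.

The fibre of $W$ over $0$ is a copy $X_0$ of $X$. The fibre over $\infty$ is the divisor $P+\widetilde X$, where $b\colon\widetilde X\to X$ is the blow-up along $Y$. The strict transform $j\colon Y\times\mathbb P^1\to W$ is transverse to $X_0$ and to $P$. It meets $P$ in $s(Y)$ and does not meet $\widetilde X$.

For a smooth $\mathrm d_{\mathcal D}$-closed form $\omega$ on $W$, the Poincaré-Lelong formula gives
$$\mathrm d_{\mathcal D}\,p_*(\ell\bullet\omega)=b_*(\omega|_{\widetilde X})+i_*\pi_*(\omega|_P)-\omega|_{X_0}.\tag{4.1}$$

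**Definition 4.2.** For a complex of vector bundles $E$ on $X$, let $\widetilde E$ be the complex of sheaves on $W$ given by
$$\widetilde E_k=\big\{e\in p^*E_k\otimes\mathcal O(kP)\ \big|\ de\in p^*E_{k-1}\otimes\mathcal O((k-1)P)\big\}.$$

This construction commutes with direct sums, and $\widetilde E=p^*E$ outside $P$. In degree zero, $\widetilde E_0=p^*E_0$. If $A$ is elementary in degrees $k+1$ and $k$, then $\widetilde A=p^*A\otimes\mathcal O(kP)$ is again elementary.

**Proposition 4.3.** *Let $E\to i_*F$ be a resolution by vector bundles, and write $F$ also for its inverse image on $Y\times\mathbb P^1$.*

1. *$\widetilde E$ is a resolution of $j_*F$ by vector bundles. In particular, $\widetilde E|_{\widetilde X}$ is exact.*
2. *There is a unique morphism of complexes $\varphi\colon\widetilde E|_P\to L(F,N)$ whose component of degree zero is the inverse image of the augmentation $E_0|_Y\to F$. It is surjective and its kernel is exact.*
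3. *$W$, $\widetilde E$ and $\varphi$ commute with base change by maps transverse to $Y$.*

*Proof.* Near a point outside $Y$, the complex $E$ is a sum of elementary complexes. Near a point of $Y$, take coordinates $(u,z)$ with $Y=\{z=0\}$, and let $\operatorname{Kos}(z)$ be the Koszul complex of $z=(z_1,\dots,z_n)$. A finite free resolution over a noetherian local ring is the sum of the minimal resolution and of elementary complexes [Ei, Theorem 20.2]. So, locally and for a suitable frame of $F$, there is an isomorphism of resolutions
$$E\cong\operatorname{Kos}(z)^{\oplus r}\oplus A,$$
with $A$ a sum of free elementary complexes.

The functions $z_a$ vanish on $P$, so the condition on $de$ in definition 4.2 is automatic for $\operatorname{Kos}(z)$. Let $z'$ denote $z$ regarded as a section of $\mathcal O(-P)^{\oplus n}$. Then
$$\widetilde E\cong\operatorname{Kos}(z')^{\oplus r}\oplus\widetilde A.\tag{4.4}$$
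Where $w$ generates $\mathcal O(-P)$, the functions $(u,z/w,w)$ are coordinates on $W$, and $z'$ is given by $z/w$. Where some $z_a$ generates $\mathcal O(-P)$, one component of $z'$ is a unit. Thus $z'$ vanishes transversally along $j(Y\times\mathbb P^1)$ and nowhere else. This proves 1, the augmentation being the natural map $p^*E_0\to j_*F$.

On $P$, the sections $z_1,\dots,z_n,w$ of $\mathcal O(-P)$ become the homogeneous coordinates. Hence $\operatorname{Kos}(z')^{\oplus r}|_P=L(F,N)$. For small open sets $U\subset Y$, the first projection in (4.4) therefore gives, over $\pi^{-1}(U)$, a morphism with all the properties in 2. These morphisms will glue once we show that they are unique.

Let $\psi$ be the difference of two such morphisms over $\pi^{-1}(U)=U\times\mathbb P^n$. Then $\psi_0=0$. Suppose that $\psi_{k-1}=0$, so that $d\psi_k=0$. A global section of $L_k\otimes\mathcal O(k)$ is a section $\lambda$ of $\bigwedge^kN^\vee\otimes F$ over $U$. If $d\lambda=0$, the contraction of $\lambda$ with every vector of $N$ vanishes, and so $\lambda=0$. Thus $\psi_k$ kills the global sections of $\widetilde E_k|_P\otimes\mathcal O(k)$. By (4.4), this bundle is a sum of copies of $\mathcal O$ and $\mathcal O(1)$, so it is generated by its global sections. Hence $\psi_k=0$, and 2 follows.

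If $f\colon X'\to X$ is transverse to $Y$, then $z\circ f$ is part of a coordinate system along $Y'$. So $W'=W\times_XX'$, and $P$ pulls back to $P'$. The natural map from the inverse image of $\widetilde E$ to $\widetilde{f^*E}$ is an isomorphism by (4.4). It respects $\varphi$ by uniqueness. ∎

## 5 Singular Bott-Chern classes and their classification

In this section we recall the axioms of [BL] and prove the main theorem. Uniqueness and existence will both come from formula (4.1).

**Definition 5.1.** A *hermitian embedded vector bundle* of rank $r$ and codimension $n$ is a tuple $\overline\xi=(i,\overline N,\overline F,\overline E)$ as in the introduction, with $\operatorname{rk}F=r$ and $\operatorname{rk}N=n$, taken up to isometry. The submanifold $Y$ may be empty. A *theory of singular Bott-Chern classes* assigns to each $\overline\xi$ a class $T(\overline\xi)\in\widetilde{\mathcal D}(X)$, subject to three conditions.

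- **(i)** (Differential equation) $\mathrm d_{\mathcal D}T(\overline\xi)=\operatorname{ch}(\overline E)-i_*(\operatorname{Td}^{-1}(\overline N)\operatorname{ch}(\overline F))$.
- **(ii)** (Functoriality) $f^*T(\overline\xi)=T(f^*\overline\xi)$ whenever $f$ is transverse to $Y$.
- **(iii)** (Normalization) Adding an orthogonally split complex to $\overline E$ does not change $T(\overline\xi)$. Also, $T(\overline\xi)=0$ when $X$ is a point, $Y=\emptyset$ and $E=0$.

We write $T(\overline E)$ when the other data are clear. Pulling back from a point, we see that (ii) and (iii) imply
$$T(\overline E)=0\quad\text{if }Y=\emptyset\text{ and }\overline E\text{ is orthogonally split.}\tag{5.2}$$

**Theorem 5.3** (Burgos Gil and Liţcanu). *Fix positive integers $r$ and $n$. For each theory $T$ of rank $r$ and codimension $n$, the formula*
$$C_T(F,N)=\pi_*T(K(\overline F,\overline N))$$
*defines a characteristic class. Every characteristic class is equal to $C_T$ for exactly one theory $T$.*

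We begin with the difference of two theories.

**Proposition 5.4.** *Let $\Delta$ assign to each $\overline\xi$ a class in $H(X)$, and assume that it satisfies* (ii) *and* (iii). *Then $c(F,N)=\pi_*\Delta(L(\overline F,\overline N))$ is a characteristic class, and $\Delta(\overline\xi)=i_*c(F,N)$ for all $\overline\xi$.*

*Proof.* Two choices of metrics on $\xi$ can be joined over $X\times\mathbb P^1$. By (ii) and lemma 1.3, $\Delta$ is therefore independent of all metrics, and we omit them. Integration of smooth forms along the fibres of $\pi$ commutes with base change, so $c$ is a characteristic class.

We claim that $\Delta(E)=\Delta(E')$ if there is a surjective morphism $E\to E'$ of resolutions of $i_*F$. Its kernel $A$ is an exact complex of vector bundles. If $A_m$ is the top term of $A$, then $A_m\to dA_m$ is an elementary subcomplex, and the quotient is a shorter exact complex of vector bundles. By induction we may assume that $A$ is elementary. On $X\times\mathbb P^1$ form the cokernel of
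$$A\longrightarrow E\oplus\big(A\otimes\mathcal O_{\mathbb P^1}(1)\big),\qquad v\longmapsto(v,v\otimes y).$$
It is an extension of $E'$ by $A\otimes\mathcal O_{\mathbb P^1}(1)$, hence a resolution of the inverse image of $i_*F$. It restricts to $E$ at $0$ and to $E'\oplus A$ at $\infty$. The claim follows from lemma 1.3, (ii) and (iii). Taking $E'=0$ and using (5.2), we also see that $\Delta$ vanishes when $Y=\emptyset$.

Now apply (4.1) to a smooth representative of $\Delta(\widetilde E)\in H(W)$. The submanifolds $X_0$, $\widetilde X$ and $P$ are transverse to $j(Y\times\mathbb P^1)$, so (ii) gives
$$\Delta(E)=b_*\Delta(\widetilde E|_{\widetilde X})+i_*\pi_*\Delta(\widetilde E|_P).$$
The first term is zero, because $\widetilde X$ does not meet $j(Y\times\mathbb P^1)$. The second is $i_*c(F,N)$, by the claim applied to $\varphi$. ∎

Next we construct one theory. Given $\overline\xi$, choose metrics $h$ on the bundles $\widetilde E_k$ that restrict to the given ones on $X_0$. By proposition 4.3, the complexes $\widetilde E|_{\widetilde X}$ and $\operatorname{cone}(\varphi)$ are exact. We give $\operatorname{cone}(\varphi)_k=L_k\oplus\widetilde E_{k-1}|_P$ the orthogonal sum metric, and define the current
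$$T_0(\overline\xi,h)=-p_*\big(\ell\operatorname{ch}(\widetilde E,h)\big)+b_*\widetilde{\operatorname{ch}}(\widetilde E|_{\widetilde X})-i_*\pi_*\widetilde{\operatorname{ch}}(\operatorname{cone}\varphi).\tag{5.5}$$
This is the counterpart, for our complex $\widetilde E$, of the formula in [BL, §7].

**Proposition 5.6.** *The class $T_0(\overline\xi)$ of the current* (5.5) *does not depend on $h$, and $T_0$ is a theory of singular Bott-Chern classes.*

*Proof. Differential equation.* Apply (4.1) to $\operatorname{ch}(\widetilde E,h)$, and lemma 1.5 to the other two terms. Since $\operatorname{ch}(\operatorname{cone}\varphi)=\operatorname{ch}(L)-\operatorname{ch}(\widetilde E|_P)$, the contributions of $\widetilde E|_{\widetilde X}$ and $\widetilde E|_P$ cancel. What remains is
$$\mathrm d_{\mathcal D}T_0(\overline\xi,h)=\operatorname{ch}(\overline E)-i_*\pi_*\operatorname{ch}(L(\overline F,\overline N)).$$
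By proposition 2.3, this is (i).

*Functoriality.* We show that $f^*T_0(\overline\xi,h)=T_0(f^*\overline\xi,f^*h)$. By proposition 4.3 and lemma 1.5, the smooth forms in (5.5) commute with base change. The third term is the image under $i_*$ of a fibre integral, so it commutes with $f^*$. Outside $Y$, the map $b$ is an isomorphism and $p$ is a projection with fibre $\mathbb P^1$. There the first two terms are smooth and commute with $f^*$. By lemma 3.3, it is enough to see that these two terms are always tame.

The maps $p$ and $b$ are proper and have the form just described outside a set of measure zero. By Fubini's theorem, $p_*$ and $b_*$ preserve local integrability. Over a product chart $(u,z)$, each of these maps is the product of the identity in $u$ with a map that does not involve $u$. Moreover $\ell$ does not depend on $u$. Hence, for smooth forms $\omega$,
$$\partial_u^\alpha p_*(\ell\,\omega)=p_*(\ell\,\partial_u^\alpha\omega),\qquad\partial_u^\alpha b_*\omega=b_*\partial_u^\alpha\omega,$$
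and these currents are locally integrable.

*Independence of $h$.* Let $h'$ be another choice. The inverse image $\overline\xi_1$ of $\overline\xi$ on $X\times\mathbb P^1$ has deformation space $W\times\mathbb P^1$. On it take the constant family of metrics $h$, and the family $h_1$ that joins $h$ to $h'$ as in §1. By the differential equation, $T_0(\overline\xi_1,h_1)-T_0(\overline\xi_1,h)$ is closed. By functoriality, it restricts to $0$ at $0$ and to $T_0(\overline\xi,h')-T_0(\overline\xi,h)$ at $\infty$. Lemma 1.3 shows that the latter class is zero.

*Normalization.* Let $\overline A$ be orthogonally split. Choose a metric on $\mathcal O(P)$ whose canonical section has norm $1$ on $X_0$. It induces a metric on $\widetilde A$ that is orthogonally split and extends the metric of $\overline A$. Adding $\overline A$ to $\overline E$ replaces $\varphi$ by $(\varphi,0)$. So it adds an orthogonally split summand to each of the three complexes in (5.5), and no term changes. Finally, (5.5) vanishes when $E=0$. ∎

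*Proof of theorem 5.3.* If $c$ is a characteristic class, then $T_0+i_*c$ is a theory. By proposition 5.4, every theory has this form. Since $\pi s=\mathrm{id}$, the theory $T=T_0+i_*c$ satisfies
$$C_T=C_{T_0}+c.$$
So it only remains to see that $C_{T_0}$ is a characteristic class.

It is closed by (i) and proposition 2.3. When $X=\mathbb P(N\oplus\mathbb C)$, the direct images on $Y$ of the three terms of (5.5) are integrals along the fibres of $W$, $\widetilde X$ and $P$ over $Y$. A local frame of $N$ turns these spaces into products with compact fibre, and $\ell$ into an integrable function on the fibre. Hence the three integrals are smooth and commute with every base change $Y'\to Y$. The observation after definition 1.4 completes the proof. ∎

The proof also shows how any two theories are related:
$$T(\overline\xi)-T'(\overline\xi)=i_*\big(C_T(F,N)-C_{T'}(F,N)\big).\tag{5.7}$$

## 6 The homogeneous theory

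We now single out one theory by the fourth axiom of [BL]. We use the notation of §2.

**Definition 6.1.** The *Euler-Green class* of a theory $T$ is
$$e_T=T(K(\overline F,\overline N))\operatorname{Td}(\overline Q)\operatorname{ch}^{-1}(\pi^*\overline F)\in\widetilde{\mathcal D}(P).$$
The theory is *homogeneous* if $e_T$ has pure weight $n$ for all $\overline F$ and $\overline N$.

By (i) and (2.2), $\mathrm d_{\mathcal D}e_T=c_n(\overline Q)-\delta_{s(Y)}$. On $D$, the bundle $\overline Q$ is the orthogonal sum of $\pi^*N/\mathcal O(-1)$ and $\mathbb C$, and its section is $(0,1)$. So $K(\overline F,\overline N)|_D$ is orthogonally split, and $e_T|_D=0$ by (ii) and (5.2).

**Theorem 6.2.** *For all positive $r$ and $n$ there is exactly one homogeneous theory $T^h$ of rank $r$ and codimension $n$.*

*Proof.* Let $\rho_T$ be the sum of the components of $e_T$ of weight different from $n$. By the two properties just noted, $\rho_T\in H(P)$ and $\rho_T|_D=0$.

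Put $\zeta=c_1(\overline{\mathcal O(1)})$. The projective bundle formula, which follows from the Leray-Hirsch theorem for the sheaves $\mathbb R$ and $\Omega^k$, states that
$$H(P)=\bigoplus_{k=0}^{n}H(Y)\,\zeta^k,\qquad H(D)=\bigoplus_{k=0}^{n-1}H(Y)\,\zeta^k.$$
The map $\pi_*$ extracts the coefficient of $\zeta^n$. So a class in $H(P)$ is determined by its direct image on $Y$ and its restriction to $D$. It follows that $\rho_T=s_*\gamma_T$, where $\gamma_T=\pi_*\rho_T$. By (ii), $\gamma_T$ is a characteristic class.

Replacing $T$ by $T+i_*c$ adds $s_*(c\operatorname{Td}(N)\operatorname{ch}^{-1}(F))$ to $e_T$. This term has weights greater than $n$. So $\gamma_T$ is replaced by $\gamma_T+c\operatorname{Td}(N)\operatorname{ch}^{-1}(F)$, which vanishes for exactly one characteristic class $c$. By (5.7), this proves the theorem. ∎

## 7 The arithmetic Riemann-Roch formula for regular closed immersions

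This last section is an application, and the preceding results do not depend on it. We derive the formula of Bismut, Gillet and Soulé [BGS3] and Zha [Zh], in the form given in [BL, §10].

An arithmetic variety $\mathcal X$ is a flat quasi-projective scheme, with smooth generic fibre, over an equidimensional Jacobson arithmetic ring. Its complex manifold is denoted by $X$. We use the rational arithmetic Chow groups of pairs $(Z,g)$, where $Z$ is a cycle and $g\in\widetilde{\mathcal D}(X)$ is arbitrary. Metrics and currents are invariant under complex conjugation. Put $\mathrm a(g)=(0,g)$ and $[\mathcal X]=(\mathcal X,0)$.

We take as known the following formal properties ([GS1], [GS2, §2]; see [BFL2, §2] for arbitrary currents).

- The groups are covariant for proper maps. The current $\mathrm d_{\mathcal D}g+\delta_Z$ depends only on the class of $(Z,g)$. The image of $\mathrm a$ is the kernel of the map to the ordinary Chow group.
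- Characteristic classes of hermitian bundles act as commuting operators, with $\widehat\phi(\overline V)\,\mathrm a(g)=\mathrm a(\phi(\overline V)g)$. They satisfy the projection formula and the usual identities for orthogonal sums, tensor products, duals and exterior powers.
- For an exact complex, $\widehat{\operatorname{ch}}(\overline A)[\mathcal X]=\mathrm a(\widetilde{\operatorname{ch}}(\overline A))$. For a regular meromorphic section $\sigma$ of a hermitian line bundle $\overline M$, $\widehat c_1(\overline M)[\mathcal X]=(\operatorname{div}\sigma,-\log\|\sigma\|)$.

The theory $T_0$ is compatible with complex conjugation by its construction, and $T^h$ by its uniqueness.

**Theorem 7.1.** *Let $i\colon\mathcal Y\to\mathcal X$ be a regular closed immersion of arithmetic varieties, of codimension $n>0$, with hermitian normal bundle $\overline{\mathcal N}$. Let $\overline{\mathcal F}$ be a hermitian bundle of rank $r>0$ on $\mathcal Y$, and let $\overline{\mathcal E}\to i_*\mathcal F$ be a resolution by hermitian bundles. If $\overline\xi$ denotes the associated complex data, then*
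$$\widehat{\operatorname{ch}}(\overline{\mathcal E})[\mathcal X]-\mathrm a(T^h(\overline\xi))=i_*\big(\widehat{\operatorname{ch}}(\overline{\mathcal F})\,\widehat{\operatorname{Td}}{}^{-1}(\overline{\mathcal N})[\mathcal Y]\big).$$

*Proof.* Proposition 4.3 holds over $\mathcal X$ with the same proof, taking for $z$ a regular sequence that defines $\mathcal Y$. On $\mathcal W$, the class of $(\operatorname{div}t,\ell)=(\mathcal X_0-\widetilde{\mathcal X}-\mathcal P,\ell)$ is zero. Apply $\widehat{\operatorname{ch}}(\widetilde{\mathcal E},h)$ to it and push forward to $\mathcal X$. Since $\widetilde{\mathcal E}|_{\widetilde{\mathcal X}}$ and $\operatorname{cone}(\varphi)$ are exact, the three terms of (5.5) appear, and we obtain
$$\widehat{\operatorname{ch}}(\overline{\mathcal E})[\mathcal X]-\mathrm a(T_0(\overline\xi))=i_*\pi_*\big(\widehat{\operatorname{ch}}(L(\overline{\mathcal F},\overline{\mathcal N}))[\mathcal P]\big).$$
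Together with (5.7), this shows that the two sides of the theorem differ by $i_*\kappa$, where $\kappa$ depends only on $(\mathcal Y,\overline{\mathcal F},\overline{\mathcal N})$.

To compute $\kappa$, we specialize to $i=s$ and $\overline{\mathcal E}=K(\overline{\mathcal F},\overline{\mathcal N})$, and apply $\pi_*$. With $e=e_{T^h}$, this gives
$$\kappa=\widehat{\operatorname{ch}}(\overline{\mathcal F})\,\pi_*\big(\widehat{\operatorname{Td}}{}^{-1}(\overline Q)\,\eta\big),\qquad\eta=\widehat c_n(\overline Q)[\mathcal P]-(s(\mathcal Y),e).$$
Both the cycle class and the current attached to $\eta$ vanish. Since $e$ has weight $n$, we can write $\eta=\mathrm a(\theta)$ with $\theta\in H(P)$ of weight $n$. In particular $\pi_*\theta=0$.

Let $\sigma$ be the section of $\mathcal O(1)$ given by the last homogeneous coordinate, and put $g=-\log\|\sigma\|$. It vanishes on $s(Y)$. Choose a representative of $e$ that is smooth outside $s(Y)$. Then $g$ and $e$ have disjoint singular supports, and in $\widetilde{\mathcal D}(P)$
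$$0=\mathrm d_{\mathcal D}(g\bullet e)=(\zeta-\delta_D)e-g\big(c_n(\overline Q)-\delta_{s(Y)}\big)=\zeta e-g\,c_n(\overline Q).$$
On the divisor of $\sigma$, the bundle $\overline Q$ has a trivial orthogonal summand, so $\widehat c_n(\overline Q)$ vanishes there. The hermitian bundle $s^*\overline{\mathcal O(1)}$ is trivial. Therefore
$$\widehat c_1(\overline{\mathcal O(1)})\,\eta=\mathrm a\big(g\,c_n(\overline Q)-\zeta e\big)=0.$$
We conclude that $\mathrm a(\pi_*(\zeta^k\theta))=0$ for all $k\ge0$. In cohomology, $\operatorname{Td}^{-1}(Q)$ is the product of $\pi^*\operatorname{Td}^{-1}(N)$ and a power series in $\zeta$. Hence $\kappa=0$. ∎

**Remark 7.2.** The left hand side in theorem 7.1 is the Chern character of the direct image of $\overline{\mathcal F}$ in arithmetic $K$-theory. If that direct image is defined with another theory $T$, formula (5.7) adds $-\mathrm a(i_*(C_T-C_{T^h}))$ to the right hand side. This is the correction term of [BL, §10].
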